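# A short proof of the Farrell–Jones conjecture for Dress–Farrell–Hsiang–Jones groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke, Kasprowski and Winges proved that the Farrell–Jones assembly map of a Dress–Farrell–Hsiang–Jones group is a phantom equivalence for every lax monoidal finitary localising invariant. We give a short proof, consisting of one excision lemma, one explicit homotopy fixed point and an Eilenberg swindle. It uses no coarse homology theories, controlled CW-complexes or motives. It shows directly that the assembly map is an equivalence, with no monoidal hypothesis, and it gives a descent theorem for localising invariants that need not be finitary.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a group and $\mathcal F$ a family of subgroups. Let $\mathcal C$ be a small left-exact ∞-category (pointed, with finite limits) with $G$-action, and let $\mathcal C_G$ be its left Kan extension along $BG\to G\mathrm{Orb}$. Let $H$ be a finitary localising invariant of left-exact ∞-categories [BCKW, Def. 6.7], with values in a cocomplete stable ∞-category $\mathcal E$. The *assembly map* is

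$$\operatorname*{colim}_{G_{\mathcal F}\mathrm{Orb}} H\mathcal C_G\longrightarrow H\big(\operatorname*{colim}_{BG}\mathcal C\big).\tag{1}$$

A *homotopy coherent $G$-action* on a space $Z$ [Vog] consists of continuous maps $\Gamma(g_k,t_k,\dots,g_1,t_1,g_0,z)\in Z$, where $k\ge0$, $g_j\in G$, $t_j\in[0,1]$ and $z\in Z$. Of the defining identities we use only these three:

$$\begin{aligned}\Gamma(\dots,g_j,0,g_{j-1},\dots,z)&=\Gamma(\dots,g_j,\Gamma(g_{j-1},\dots,z)),\\ \Gamma(\dots,g_j,1,g_{j-1},\dots,z)&=\Gamma(\dots,g_jg_{j-1},\dots,z),\\ \Gamma(e,z)&=z.\end{aligned}\tag{2}$$

A finite group $D$ is a *Dress group* if there are primes $p,q$ and subgroups $P\trianglelefteq C\trianglelefteq D$ with $P$ a $p$-group, $C/P$ cyclic and $D/C$ a $q$-group.

**Definition** ([KUWW], [BKW, Def. 7.1]). A finitely generated group $G$ is *Dress–Farrell–Hsiang–Jones* (DFHJ) relative to $\mathcal F$ if there are an integer $N$, epimorphisms $G\to G_n$ onto finite groups ($n\in\mathbb N$), and the following data for each Dress subgroup $D\le G_n$, with preimage $\bar D\le G$:

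- a compact metrisable absolute retract (AR) $Z_{n,D}$ with a homotopy coherent $G$-action $\Gamma_{n,D}$;
- a $\bar D$-simplicial complex $W_{n,D}$ of dimension at most $N$, with stabilisers in $\mathcal F$;
- a continuous $\bar D$-map $f_{n,D}\colon G\times Z_{n,D}\to W_{n,D}$, where $\bar D$ acts on the source by left multiplication on $G$.

It is required that, for all $k$ and all $g_0,\dots,g_k\in G$,

$$\sup_{D,\ b\in G,\ t,\ z}d\Big(f_{n,D}\big(b,\Gamma_{n,D}(g_k,t_k,\dots,t_1,g_0,z)\big),\ f_{n,D}(bg_k\cdots g_0,z)\Big)\xrightarrow{n\to\infty}0.\tag{3}$$

In [BKW], $d$ is the spherical path metric or the $\ell^1$-metric. We use the $\ell^\infty$-metric in barycentric coordinates. It is bounded by a constant depending on $N$ times either of those, so their hypothesis implies ours.

**Theorem A.** *If $G$ is DFHJ relative to $\mathcal F$, then the assembly map (1) is an equivalence.*

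### 1.2. Previous results

For the K-theory of additive categories, theorems of this type are due to Bartels–Lück–Reich [BLR], Bartels–Lück [BL] and Wegner [Weg], building on work of Farrell–Hsiang and Farrell–Jones. For A-theory they were proved in [UW, ELPUW, KUWW].

The general result is the main theorem of Bunke–Kasprowski–Winges [BKW, Thm. 1.4]. It assumes in addition that $H$ is lax monoidal and that $\mathcal E$ has countable products. It concludes that (1) is a *phantom equivalence*, meaning that it becomes an equivalence under $\operatorname{Map}(K,-)$ for every compact $K\in\mathcal E$. Theorem A contains this statement.

Reis [Rei] removed the monoidal hypothesis by applying the proof of [BKW] to the universal localising invariant. Efimov [Efi] deduced from his rigidity theorem that the K-theoretic conjecture with coefficients holds for $G$ exactly when $G$-equivariant motives are generated by motives induced from virtually cyclic subgroups. This gives a route from [BKW] to actual equivalences, so I do not claim that improvement as new. Neither work reproves the theorem of [BKW], and I know of no other proof in that generality.

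### 1.3. What is new

The main contribution is the proof. It also yields the following statement, which I have not seen in the literature.

Call an object of $\operatorname{Fun}(BG,\mathrm{Cat}^{\mathrm{perf}})$ a *$G$-category*. For a set $S$ let $\mathbf 1[S]=\bigoplus_S\mathrm{Sp}^\omega$ be the coproduct in $\mathrm{Cat}^{\mathrm{perf}}$. It is a $G$-category if $S$ is a $G$-set. Put

$$T=\coprod_{L\in\mathcal F}G/L .$$

**Theorem B.** *Let $G$ be DFHJ relative to $\mathcal F$. Let $h$ be any localising invariant of $G$-categories with values in $\mathcal E$, not necessarily finitary. Then*

$$\big|h(\mathbf 1[T^{\bullet+1}])\big|\longrightarrow h(\mathbf 1[*])$$

*is an equivalence.*

Here is the plan. We attach a category $\mathcal V(X)$ to each metric space $X$. From the DFHJ data we obtain a complex $W$ and an object $\gamma\in\mathcal V(W)^{hG}$, and hence functors

$$\mathcal V(S)\xrightarrow{\ \gamma\boxtimes-\ }\mathcal V(W\times S)\longrightarrow\mathcal V(S),$$

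natural in the $G$-set $S$. The obstruction to descent vanishes for the middle term, and the composite induces the identity on the obstruction for $\mathcal V(S)$. So that obstruction vanishes too. A swindle then passes from $\mathcal V(S)$ to $\mathbf 1[S]$.

The steps of [BKW] are replaced as follows.

| In [BKW] | Here |
|---|---|
| The coarse homology theory of [BCKW], flasqueness, coarse homotopy invariance and induction over skeleta (§2) | One excision lemma, applied $N+1$ times (§4) |
| Operadic lax monoidal and module structures (§3) | One binary pairing (Lemma 3.2) |
| Controlled CW-complexes, their realisation, strictification and shift categories (§§4–5) | One explicit functor on a contractible category (§5) |
| Two transfers and their fibrewise combination (§§5–7) | One transfer (§6) |
| The phantom criterion (§2) | An Eilenberg swindle (Lemma 2.1) |

Several ideas are borrowed.

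- Transferring and gaining control along a sequence is the strategy of [BLR].
- Functors on the poset of subsets, localised at thinning maps, come from [BCKW].
- Viewing the transfer as multiplication by a controlled Swan class comes from [BKW], who credit Bartels.
- The use of Oliver's theorem follows [Win, UW].
- The induction in §4 is of the kind used for decomposition complexity [RTY].
- The semigroup in §5 is a non-unital Boardman–Vogt construction [BV].

### 1.4. Conventions and quoted results

$\mathrm{Cat}^{\mathrm{perf}}$ is the ∞-category of small idempotent complete stable ∞-categories; see [BGT] for its basic properties. We write $\mathcal B/\mathcal A$ for the idempotent completion of the Verdier quotient and call $\mathcal A\to\mathcal B\to\mathcal B/\mathcal A$ *exact*. Exactness of diagrams of categories is tested objectwise. A functor to $\mathcal E$ is *localising* if it preserves zero objects and sends exact sequences to cofibre sequences.

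We write $[-,-]$ for morphisms in a homotopy category. Topological spaces are compactly generated. We use two-out-of-six: if $ba$ and $cb$ are invertible, so are $a$, $b$ and $c$.

Beyond basic ∞-category theory we quote four results.

**(Q1)** [BCKW, Lem. 6.9]. Let $\operatorname{Stab}$ be the left adjoint to the inclusion of stable into left-exact ∞-categories. A finitary localising invariant $H$ satisfies $H\simeq H\circ\operatorname{Stab}$. On stable categories it is localising, inverts idempotent completion and preserves filtered colimits. We use this only to translate Theorem A into stable language.

**(Q2)** Verdier's criterion [KS, Prop. 10.2.6]. Let $\mathcal A,\mathcal B$ be thick subcategories of a stable ∞-category $\mathcal U$. If every morphism from an object of $\mathcal A$ to an object of $\mathcal B$ factors through $\mathcal A\cap\mathcal B$, then $\mathcal B/(\mathcal A\cap\mathcal B)\to\mathcal U/\mathcal A$ is fully faithful.

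**(Q3)** [HTT, §5.3.1]. A cofiltered topological category has weakly contractible coherent nerve. *Cofiltered* means that every finite set of objects receives morphisms from a common object, and that every map from a sphere to a morphism space becomes nullhomotopic after precomposition with some morphism.

**(Q4)** Oliver's theorem [Oli], in the form [Win, Cor. 2.10], also used in [BKW]. For every finite group $G'$ there is a finite contractible $G'$-CW-complex whose stabilisers are Dress groups.

No result of [BKW] is used, and no result of [BCKW] on controlled objects.

## 2. Two formal reductions

### Theorem B implies Theorem A

Stabilisation and idempotent completion are left adjoints, so they commute with left Kan extension. By (Q1) we may therefore assume that $\mathcal C$ is a $G$-category, and form all colimits of categories in $\mathrm{Cat}^{\mathrm{perf}}$. Put

$$h(\mathcal A)=H\big((\mathcal A\otimes\mathcal C)_{hG}\big).$$

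The functor $\mathcal A\mapsto(\mathcal A\otimes\mathcal C)_{hG}$ preserves colimits. Since limits and colimits over $BG$ agree in $\mathrm{Pr}^L$, its Ind-completion is naturally $\operatorname{Fun}^{\mathrm{ex}}(\mathcal C^{\mathrm{op}},\operatorname{Ind}\mathcal A)^{hG}$. So it also preserves fully faithful functors. Hence $h$ is localising.

For an orbit $S$, the formula for left Kan extensions gives $\mathcal C_G(S)\simeq(\mathbf 1[S]\otimes\mathcal C)_{hG}$, naturally in $S$. As $H$ is finitary, $S\mapsto h(\mathbf 1[S])$ preserves coproducts of $G$-sets. It is therefore the restriction to $G$-sets of the colimit-preserving extension of $H\mathcal C_G$ to presheaves on $G\mathrm{Orb}$.

Consider the presheaf $|T^{\bullet+1}|$ and the colimit of the representable presheaves over $G_{\mathcal F}\mathrm{Orb}$. Both are contractible at $G/L$ for $L\in\mathcal F$ and empty otherwise, so they are equivalent. Thus the map in Theorem B is the assembly map (1). ∎

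### The swindle

From now on fix $h$ as in Theorem B. A *system* is a functor $\mathcal A$ from $G$-sets to $G$-categories. Every functor $\mathrm{Set}\to\mathrm{Cat}^{\mathrm{perf}}$ gives a system. Define

$$\partial\mathcal A=\operatorname{cofib}\big(\,|h\mathcal A(T^{\bullet+1})|\to h\mathcal A(*)\big).$$

Theorem B says that $\partial\mathbf 1[-]=0$. We use three properties of $\partial$.

**(∂1)** It sends exact sequences of systems to cofibre sequences. This is clear.

**(∂2)** For a cofibre sequence $a'\to a\to a''$ of morphisms of systems $\mathcal A\to\mathcal B$, we have $\partial a\simeq\partial a'+\partial a''$. This is the usual additivity argument. By (∂1), the morphism $(\mathrm{source},\mathrm{cofibre})\colon\operatorname{Fun}(\Delta^1,\mathcal B)\to\mathcal B\times\mathcal B$ becomes an equivalence under $\partial$, with inverse induced by $(x,y)\mapsto(x\to x\oplus y)$.

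**(∂3)** If $\mathcal A$ is a retract of $\mathcal A(T\times-)$, then $\partial\mathcal A=0$. Indeed, the augmented simplicial $G$-set $T\times T^{\bullet+1}\to T$ has an extra degeneracy, so $\partial(\mathcal A(T\times-))=0$.

For a stable ∞-category $\mathcal A$, let

$$\mathcal A^\infty=\operatorname*{colim}_{m}\prod_{n\ge m}\mathcal A$$

be the category of *germs* of sequences in $\mathcal A$. We apply this construction objectwise to systems.

**Lemma 2.1.** *If $\partial(\mathcal A^\infty)=0$, then $\partial\mathcal A=0$.*

*Proof.* The sequence $\bigoplus_{\mathbb N}\mathcal A\xrightarrow{j}\prod_{\mathbb N}\mathcal A\to\mathcal A^\infty$ is exact, being a filtered colimit of split exact sequences. So $\partial j$ is an equivalence.

Let $\Delta\colon\mathcal A\to\prod\mathcal A$ be the diagonal, $\nabla\colon\bigoplus\mathcal A\to\mathcal A$ the sum, and $\iota\colon\mathcal A\to\bigoplus\mathcal A$ the inclusion of the first summand. Let $s(x_0,x_1,\dots)=(0,x_0,x_1,\dots)$. Then

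$$\Delta\simeq j\iota\oplus s\Delta,\qquad sj\simeq js,\qquad\nabla s\simeq\nabla,\qquad\nabla\iota\simeq\mathrm{id}.$$

By (∂2), the endomorphism $\sigma=\partial\nabla\circ(\partial j)^{-1}\circ\partial\Delta$ of $\partial\mathcal A$ satisfies $\sigma\simeq\mathrm{id}+\sigma$. Hence $\mathrm{id}\simeq0$. ∎

## 3. The controlled category

For a set $X$, let $\mathcal D(X)$ be the ∞-category of functors from the poset of subsets of $X$ to spectra. For $B\subseteq X$, the *cell* $\mathbb S_B\in\mathcal D(X)$ has value $\mathbb S$ at $A$ if $B\subseteq A$, and value $0$ otherwise. By Yoneda, the mapping spectrum from $\mathbb S_B$ to $F$ is $F(B)$.

If $X$ is a metric space and $r\ge0$, let $B^{+r}$ be the union of the closed $r$-balls centred in $B$. Let $A_{-r}$ be the set of points whose closed $r$-ball lies in $A$. Then $B^{+r}\subseteq A$ if and only if $B\subseteq A_{-r}$. We need three exact operations.

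| Operation | Definition | Value on $\mathbb S_B$ |
|---|---|---|
| push-forward along $u\colon X\to X'$ | $(u_*F)(A)=F(u^{-1}A)$ | $\mathbb S_{u(B)}$ |
| thinning | $F_r(A)=F(A_{-r})$ | $\mathbb S_{B^{+r}}$ |
| truncation to $Y\subseteq X$ | $(F\vert_Y)(A)=F(A\cap Y)$ | $\mathbb S_B$ if $B\subseteq Y$, otherwise $0$ |

The first two are the left Kan extensions along $B\mapsto u(B)$ and $B\mapsto B^{+r}$. Inclusions of subsets give natural maps $\theta\colon F_r\to F$ and $F|_Y\to F$. Every diagram of maps induced by such inclusions commutes.

A *null sequence* is a sequence $\varepsilon=(\varepsilon_n)$ of non-negative reals tending to $0$. Null sequences form a directed set under termwise comparison. The operations above apply termwise to germs $F=(F_n)\in\mathcal D(X)^\infty$. In particular we have $\theta\colon F_\varepsilon\to F$, where $F_\varepsilon=((F_n)_{\varepsilon_n})_n$.

**Definition.** A germ $F$ is *fine on $Y\subseteq X$* if there is a null sequence $\varepsilon$ such that, for large $n$, the object $F_n$ lies in the thick subcategory generated by the cells $\mathbb S_B$ with $\emptyset\ne B\subseteq Y$ and $\operatorname{diam}B\le\varepsilon_n$. *Fine* means fine on $X$.

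Let $\widehat{\mathcal V}(X)$ be the quotient of $\mathcal D(X)^\infty$ by the thick subcategory generated by the cofibres of all maps $\theta\colon F_\varepsilon\to F$. Let $\mathcal V(X)\subseteq\widehat{\mathcal V}(X)$ be the thick subcategory generated by the fine germs.

The quotient is formed in a larger universe. The next lemma shows that $\mathcal V(X)$ is essentially small.

**Lemma 3.1.** *For germs $F,F'$, the map $a\mapsto a\theta^{-1}$ is a bijection*

$$\operatorname*{colim}_\varepsilon\,[F_\varepsilon,F']_{\mathcal D(X)^\infty}\longrightarrow[F,F']_{\widehat{\mathcal V}(X)}.$$

*Proof.* We show that the homological functor $\ell=\operatorname{colim}_\varepsilon[F_\varepsilon,-]$ inverts every $\theta\colon F'_\eta\to F'$. The transition map $F_{\varepsilon+\eta}\to F_\varepsilon$ factors through $\theta\colon(F_\varepsilon)_\eta\to F_\varepsilon$.

For surjectivity, let $a\colon F_\varepsilon\to F'$. Then $\theta\circ a_\eta=a\circ\theta$, so the composite $F_{\varepsilon+\eta}\to(F_\varepsilon)_\eta\xrightarrow{a_\eta}F'_\eta$ is a preimage of $a$.

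For injectivity, let $b\colon F_\varepsilon\to F'_\eta$ represent an element of the kernel. After enlarging $\varepsilon$ we have $\theta b=0$. The two maps $(F'_\eta)_\eta\to F'_\eta$ obtained from $\theta$ agree, so $b\theta=(\theta b)_\eta=0$. Thus $b$ vanishes on $F_{\varepsilon+\eta}$.

Hence $\ell$ descends to the Verdier quotient. By Yoneda, $\mathrm{id}\in\ell(F)$ defines a natural map $[F,-]_{\widehat{\mathcal V}(X)}\to\ell$. It is a section of $a\mapsto a\theta^{-1}$ and sends $a\theta^{-1}$ to $a$, so it is the required inverse. ∎

Fine germs are closed under shifts, cofibres and thinning. By Lemma 3.1, $\mathcal V(X)$ therefore consists exactly of the retracts of fine germs.

We give products the maximum metric. We regard a set as a metric space in which distinct points have distance $1$.

**Lemma 3.2.**

1. *Push-forward makes $\widehat{\mathcal V}$ and $\mathcal V$ into functors on metric spaces and Lipschitz maps.*
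2. *For a subspace $Y\subseteq X$, the functor $\mathcal V(Y)\to\mathcal V(X)$ is fully faithful. Its image consists of the retracts of germs that are fine on $Y$.*
3. *For sets $S$, there is a natural equivalence $\mathcal V(S)\simeq\mathbf 1[S]^\infty$.*
4. *There is a functor $\boxtimes\colon\mathcal V(X)\times\mathcal V(S)\to\mathcal V(X\times S)$, exact in each variable and natural in the metric space $X$ and the set $S$. For $X=*$, the constant germ $\mathbb S$ acts as the identity.*

*Proof.* (1) If $u$ is $\lambda$-Lipschitz, then $u^{-1}(A_{-\lambda r})\subseteq(u^{-1}A)_{-r}$. This gives maps

$$(u_*(F_\varepsilon))_{\lambda\varepsilon}\to(u_*F)_{\lambda\varepsilon}\to u_*(F_\varepsilon)\to u_*F.$$

Both composites of two consecutive maps are instances of $\theta$. By two-out-of-six, $u_*\theta$ becomes invertible in the quotient. Clearly $u_*$ preserves fine germs.

(2) Let $u$ be the inclusion and let $F,F'\in\mathcal D(Y)$. The map $(u_*F)_r\to u_*(F_r)$ from (1) gives a natural map of mapping spectra

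$$\operatorname{map}(F_r,F')\to\operatorname{map}((u_*F)_r,u_*F').$$

For $F=\mathbb S_B$ this is the identity of $F'(B^{+r}\cap Y)$, where $B^{+r}$ is formed in $X$. So it is an equivalence on the thick subcategory generated by the cells. Lemma 3.1 now gives full faithfulness. The description of the image follows from the case $r=0$ and from $u_*\mathbb S_B=\mathbb S_B$.

(3) In $S$, thinning by $r<1$ does nothing, and non-empty subsets of diameter less than $1$ are points. The cells $\mathbb S_{\{s\}}$ are mutually orthogonal and have endomorphism spectrum $\mathbb S$. So they generate $\mathbf 1[S]$.

(4) For $F\in\mathcal D(X)$ and $F'\in\mathcal D(S)$, let $F\boxtimes F'$ be the left Kan extension of $(B,B')\mapsto F(B)\otimes F'(B')$ along $(B,B')\mapsto B\times B'$. Products of subsets commute with direct images, and $P\mapsto\operatorname{Fun}(P,\mathrm{Sp})$, with left Kan extensions, is a monoidal functor from posets to presentable stable ∞-categories. So $\boxtimes$ is natural in $X$ and $S$, and has the stated unit.

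We have $\mathbb S_B\boxtimes\mathbb S_{\{s\}}=\mathbb S_{B\times\{s\}}$, so the termwise product of fine germs is fine. For $r<1$ we have $(B\times B')^{+r}=B^{+r}\times B'$. Hence $F_r\boxtimes F'\simeq(F\boxtimes F')_r$, compatibly with $\theta$, and the product descends to the quotients. ∎

In particular, a metric space $X$ with isometric $G$-action defines a system $\mathcal V(X\times-)$.

## 4. Excision and vanishing

For a Lipschitz function $\varphi\colon X\to[0,\infty)$, define the thick subcategory

$$\mathcal V_\varphi=\bigcup_{c>0}\mathcal V(\{\varphi\ge c\})\ \subseteq\ \mathcal V(X).$$

**Lemma 4.1.** *For two such functions $\varphi,\psi$, inclusion induces an equivalence*

$$\mathcal V_\psi/\mathcal V_{\min(\varphi,\psi)}\xrightarrow{\ \simeq\ }\mathcal V_{\max(\varphi,\psi)}/\mathcal V_\varphi .$$

*Proof.* Given $c>0$, put $Y=\{\varphi\ge c/2\}$.

Let $F$ be fine on $\{\varphi\ge c\}$ and $F'$ fine on $\{\psi\ge c\}$. A morphism $F\to F'$ in $\mathcal V(X)$ is represented by some $a\colon F_\varepsilon\to F'$. Since $\varphi$ is Lipschitz, $F_\varepsilon$ is fine on $Y$, so $(F_\varepsilon)|_Y\to F_\varepsilon$ is an equivalence of germs. By naturality of truncation, $a$ factors through $F'|_Y$, which is fine on $\{\min(\varphi,\psi)\ge c/2\}$.

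Passing to retracts, every morphism from $\mathcal V_\varphi$ to $\mathcal V_\psi$ factors through $\mathcal V_{\min(\varphi,\psi)}$. Applied to identities, this gives $\mathcal V_\varphi\cap\mathcal V_\psi=\mathcal V_{\min(\varphi,\psi)}$. By (Q2), our functor is fully faithful.

Now let $F$ be fine on $\{\max(\varphi,\psi)\ge c\}$, and form the cofibre sequence $F|_Y\to F\to F''$. The first term lies in $\mathcal V_\varphi$. The germ $F''$ is built from those generating cells $\mathbb S_B$ of $F$ with $B\not\subseteq Y$. Such a $B$ contains a point where $\varphi<c/2$. Since the diameters tend to zero, for large $n$ we have $\varphi<c$ on all of $B$, and therefore $\psi\ge c$ on $B$. So $F''\in\mathcal V_\psi$.

The functor is thus essentially surjective up to retracts. This suffices, as both sides are idempotent complete. ∎

**Proposition 4.2.** *Let $W$ be a $G$-simplicial complex of dimension at most $N$ with stabilisers in $\mathcal F$, equipped with the $\ell^\infty$-metric. Then $\partial\mathcal V(W\times-)=0$.*

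*Proof.* List the barycentric coordinates of $w\in W$ in decreasing order $w_1\ge w_2\ge\cdots$, padded with zeros, so that $w_{N+2}=0$. Put

$$\varphi_i(w)=w_i-w_{i+1}\qquad(1\le i\le N+1).$$

These functions are invariant and $2$-Lipschitz. Their sum is $w_1\ge1/(N+1)$, so $\max_i\varphi_i\ge(N+1)^{-2}$.

If $\varphi_i(w)>0$, the $i$ vertices with the largest coordinates are well defined and span a simplex $\sigma_i(w)$. If $\varphi_i(w)\ge c$ and $d(w,w')<c/2$, then $\sigma_i(w')=\sigma_i(w)$. The stabiliser of a simplex fixes its barycentre, so the $G$-set of simplices admits a $G$-map to $T$. Composing, we obtain $G$-maps

$$\tau_i\colon\{\varphi_i>0\}\to T$$

that are Lipschitz on each $\{\varphi_i\ge c\}$ with $c>0$.

For an invariant Lipschitz function $\varphi\ge0$ on $W$, consider the system

$$\mathcal A_\varphi(S)=\bigcup_{c>0}\mathcal V(\{\varphi\ge c\}\times S).$$

Suppose that $\varphi\le\varphi_i$ for some $i$. Then $(w,s)\mapsto(w,\tau_i(w),s)$ is an equivariant Lipschitz section of the projection

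$$\{\varphi\ge c\}\times T\times S\to\{\varphi\ge c\}\times S,$$

natural in $c$ and $S$. So $\mathcal A_\varphi$ is a retract of $\mathcal A_\varphi(T\times-)$, and $\partial\mathcal A_\varphi=0$ by (∂3).

Put $\psi_0=0$ and $\psi_i=\max(\psi_{i-1},\varphi_i)$. Lemma 4.1, applied to each $W\times S$, shows that inclusion induces an equivalence of systems

$$\mathcal A_{\varphi_i}/\mathcal A_{\min(\psi_{i-1},\varphi_i)}\simeq\mathcal A_{\psi_i}/\mathcal A_{\psi_{i-1}}.$$

By the previous paragraph and (∂1), $\partial$ vanishes on the left side. Since $\mathcal A_{\psi_0}=0$, induction gives $\partial\mathcal A_{\psi_{N+1}}=0$. Finally, $\psi_{N+1}$ is bounded below by a positive constant, so $\mathcal A_{\psi_{N+1}}=\mathcal V(W\times-)$. ∎

## 5. The transfer object

Let $M$ be the space of words $(g_k,t_k,\dots,t_1,g_0)$, with $k\ge0$, $g_j\in G$ and $t_j\in[0,1]$, modulo the relation

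$$(\dots,g_j,1,g_{j-1},\dots)\sim(\dots,g_jg_{j-1},\dots).$$

It is a CW-complex glued from one cube for each tuple $(g_k,\dots,g_0)$. Every compact subset lies in the image of finitely many cubes.

Concatenation $mm'=(m,0,m')$ makes $M$ a topological semigroup, and multiplying the letters gives a homomorphism $\pi\colon M\to G$. The homotopy $t_j\mapsto(1-s)t_j+s$ respects the relation and contracts each fibre $\pi^{-1}(g)$ to the one-letter word $(g)$.

By an *$M$-space* we mean a space with a continuous $M$-action in which $(e)$ acts as the identity. By (2), a homotopy coherent $G$-action on $Z$ makes $Z$ an $M$-space through $mz=\Gamma(m,z)$. Every $G$-set is an $M$-space through $\pi$.

**Proposition 5.1.** *Let $W$ be a bounded metric space with isometric $G$-action. For each $n$ suppose given:*

- *a finite disjoint union of $M$-spaces $Y_n=\coprod_iY_n^i$, indexed by integers $i\ge0$;*
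- *continuous $M$-maps $Y^i_n\to S_n^i$ to finite $G$-sets, whose fibres are compact ARs;*
- *a continuous map $f_n\colon Y_n\to W$.*

*Assume that*

$$\delta_n(m):=\sup_{y\in Y_n}d\big(f_n(my),\,\pi(m)f_n(y)\big)$$

*tends to $0$ uniformly on compact subsets of $M$. Then there is $\gamma\in\mathcal V(W)^{hG}$ whose image in $\mathcal V(*)^{hG}=\operatorname{Fun}(BG,(\mathrm{Sp}^\omega)^\infty)$ is the germ $Q$ with*

$$Q_n=\bigoplus_i\Sigma^i\Sigma^\infty_+S^i_n .$$

*Proof.* The underlying object of $\gamma$ will be the germ $\Lambda$ given by

$$\Lambda_n(A)=\bigoplus_i\Sigma^i\Sigma^\infty_+\big(Y^i_n\cap f_n^{-1}(A)\big),\qquad A\subseteq W.$$

**Step 1: $\Lambda$ lies in $\mathcal V(W)$.** Let $Z$ be a compact AR, $f\colon Z\to W$ a continuous map and $\eta>0$. Embed $Z$ in the Hilbert cube $[0,1]^{\mathbb N}$ and choose a retraction $\rho$ onto $Z$. The map $f\rho$ is uniformly continuous.

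Let $q$ be the projection onto $J=[0,1]^k\times\{0\}$. Choose $k$ so large that $f\rho$ sends every segment $[z,qz]$ to a set of diameter at most $\eta$. Triangulate $J$ so finely that $f\rho$ does the same to every closed simplex $\sigma$. Let $J(A)$ be the subcomplex of all $\sigma$ with $f\rho(\sigma)\subseteq A$. We obtain maps

$$f^{-1}(A_{-2\eta})\xrightarrow{\ q\ }J(A)\xrightarrow{\ \rho\ }f^{-1}(A),$$

natural in $A$. The homotopy $\rho((1-t)z+t\,qz)$ joins the inclusion to their composite, naturally in $A$.

Attaching the simplices one at a time exhibits $\Sigma^\infty_+J(-)$ as a finite iterated extension of the objects $\Sigma^{\dim\sigma}\mathbb S_{f\rho(\sigma)}$.

Apply this with $\eta=2^{-n}$ to each of the finitely many ARs making up $Y_n$. It follows that a map $\theta\colon\Lambda_\varepsilon\to\Lambda$ factors through a fine germ. As $\theta$ is invertible in $\widehat{\mathcal V}(W)$, the object $\Lambda$ is a retract of that germ.

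**Step 2: a contractible category with $G$-action.** Since $G$ acts isometrically,

$$\delta_n(m'm)\le\delta_n(m')+\delta_n(m).$$

So we can define a topological category $I$ as follows. Its objects are pairs $(g,\varepsilon)$, with $g\in G$ and $\varepsilon$ a null sequence. Apart from formally adjoined identities, the morphisms $(g,\varepsilon)\to(g',\varepsilon')$ form the subspace

$$\{m\in M:\ g=g'\pi(m)\ \text{ and }\ \varepsilon_n>\varepsilon'_n+\delta_n(m)\text{ for all }n\}.$$

Composition is multiplication in $M$. The group $G$ acts on $I$ by left multiplication on $g$, leaving $\varepsilon$ and $m$ unchanged. The hypothesis on $\delta_n$ gives the following.

> $(*)$ Given $(g',\varepsilon')$, $g$ and a compact set $K\subseteq\pi^{-1}(g'^{-1}g)$, all points of $K$ are morphisms $(g,\varepsilon)\to(g',\varepsilon')$ once the null sequence $\varepsilon$ is large enough.

Indeed, it suffices that $\varepsilon_n\ge\varepsilon'_n+\sup_K\delta_n+2^{-n}$, and the right side is a null sequence.

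By $(*)$, any finite set of objects receives morphisms from some $(e,\varepsilon)$. Now take a map from a sphere to the space of morphisms $(g,\varepsilon)\to(g',\varepsilon')$. Precompose it with $(e)\colon(g,\varepsilon'')\to(g,\varepsilon)$. As a map to $\pi^{-1}(g'^{-1}g)$, the result does not depend on $\varepsilon''$. It extends over a disc because this fibre is contractible. By $(*)$, the disc consists of morphisms if $\varepsilon''$ is large.

So $I$ is cofiltered. We identify it with its coherent nerve, which is weakly contractible by (Q3).

**Step 3: the fixed point.** For $A\subseteq W$ put

$$Y^i_n(g,\varepsilon;A)=\{y\in Y^i_n:\ gf_n(y)\in A_{-\varepsilon_n}\}.$$

If $m\colon(g,\varepsilon)\to(g',\varepsilon')$ is a morphism, then $g'f_n(my)$ is within $\delta_n(m)$ of $gf_n(y)$. Hence $y\mapsto my$ maps $Y^i_n(g,\varepsilon;A)$ into $Y^i_n(g',\varepsilon';A)$.

This defines a continuous functor from $I\times\{\text{subsets of }W\}$ to topological spaces, which is strictly invariant under the diagonal $G$-action. Apply $\bigoplus_i\Sigma^i\Sigma^\infty_+$ and pass to germs. We obtain a $G$-equivariant functor

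$$\Phi\colon I\to\widehat{\mathcal V}(W),\qquad\Phi(g,\varepsilon)=(g_*\Lambda)_\varepsilon .$$

By Step 1 it takes values in $\mathcal V(W)$.

We claim that $\Phi$ inverts every morphism. A morphism given by $(e)$ goes to the canonical map $(g_*\Lambda)_\varepsilon\to(g_*\Lambda)_{\varepsilon'}$, which is invertible because it commutes with the maps $\theta$ to $g_*\Lambda$.

For an arbitrary $m\colon(g,\varepsilon)\to(g',\varepsilon')$, let $m'$ be the one-letter word $(\pi(m)^{-1})$. Choose a path from $mm'$ to $(e)$ in $\pi^{-1}(e)$. By $(*)$, for large $\varepsilon''$ the word $m'$ is a morphism $(g',\varepsilon'')\to(g,\varepsilon)$, and the path consists of morphisms $(g',\varepsilon'')\to(g',\varepsilon')$. So $\Phi(m)\Phi(m')$ is invertible. The same argument, applied to $m'$, gives $m''$ with $\Phi(m')\Phi(m'')$ invertible. By two-out-of-six, $\Phi(m)$ is invertible.

Thus $\Phi$ factors equivariantly through the groupoid completion of $I$, which is contractible. This is a homotopy fixed point $\gamma\in\mathcal V(W)^{hG}$.

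**Step 4: its image in $\mathcal V(*)^{hG}$.** Push-forward to a point is evaluation at $A=W$, and $Y^i_n(g,\varepsilon;W)=Y^i_n$. The $M$-maps $Y_n^i\to S^i_n$ are homotopy equivalences, since ARs are contractible. They give a $G$-invariant natural equivalence from the push-forward of $\Phi$ to the composite

$$I\longrightarrow EG\longrightarrow EG/G=BG\xrightarrow{\ Q\ }\mathcal V(*).$$

Here $EG$ is the groupoid with object set $G$ and exactly one morphism $g\to g'$ for each pair of objects, which maps to $g'^{-1}g$ in $BG$. The first functor is $(g,\varepsilon)\mapsto g$ and is equivariant. So the image of $\gamma$ is $Q$. ∎

## 6. Proof of Theorem B

Choose DFHJ data as in §1.1. By (Q4), choose for each $n$ a finite contractible $G_n$-CW-complex $K_n$ whose stabilisers are Dress groups. Let $S^i_n$ be its finite $G$-set of $i$-cells.

**The transfer.** Put

$$W=\coprod_{n,D}G\times_{\bar D}W_{n,D}.$$

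This is a $G$-simplicial complex of dimension at most $N$ with stabilisers in $\mathcal F$. Its $\ell^\infty$-metric is invariant and bounded by $1$.

Write $S_n^i$ as a disjoint union of orbits $G/\bar D$, with $D\le G_n$ a Dress group. Let $Y_n^i\to S_n^i$ be the corresponding disjoint union of the projections $G/\bar D\times Z_{n,D}\to G/\bar D$, with the diagonal $M$-action. On each piece define

$$f_n(a\bar D,z)=[a,\,f_{n,D}(a^{-1},z)]\in W.$$

This is well defined because $f_{n,D}$ is $\bar D$-equivariant. For $m\in M$ and $y=(a\bar D,z)$, put $g=\pi(m)$ and $b=(ga)^{-1}$. Then

$$f_n(my)=[ga,\,f_{n,D}(b,mz)],\qquad gf_n(y)=[ga,\,f_{n,D}(bg,z)].$$

By (3), $\delta_n\to0$ uniformly on each cube of $M$, and hence on compact sets.

Proposition 5.1 now provides $\gamma\in\mathcal V(W)^{hG}$ with image $Q$. By Lemma 3.2(4) we obtain morphisms of systems

$$\mathcal V(-)\xrightarrow{\ \gamma\boxtimes-\ }\mathcal V(W\times-)\xrightarrow{\ \mathrm{pr}_*\ }\mathcal V(-)$$

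with composite $Q\boxtimes-$. By Proposition 4.2,

$$\partial(Q\boxtimes-)\simeq0.\tag{4}$$

**The composite is also the identity.** The skeleta of $K_n$ give cofibre sequences

$$\Sigma^\infty_+K_n^{(i-1)}\to\Sigma^\infty_+K_n^{(i)}\to\Sigma^i\Sigma^\infty_+S^i_n\qquad(0\le i\le\dim K_n)$$

in $\operatorname{Fun}(BG,\mathrm{Sp}^\omega)$, where $K_n^{(-1)}=\emptyset$. Since $K_n$ is contractible, the map $K_n\to*$ identifies $\Sigma^\infty_+K_n$ with $\mathbb S$, carrying the trivial action. The direct sum of these sequences is therefore a cofibre sequence

$$R_n\to R_n\oplus\mathbb S\to Q_n,\qquad R_n=\bigoplus_{i<\dim K_n}\Sigma^\infty_+K^{(i)}_n .$$

Letting $n$ vary gives a single cofibre sequence $R\to R\oplus\mathbb S\to Q$ in $\mathcal V(*)^{hG}$. No bound on $\dim K_n$ is needed. By (∂2),

$$\partial(Q\boxtimes-)\simeq\partial(\mathbb S\boxtimes-)\simeq\mathrm{id}.\tag{5}$$

**Conclusion.** By (4) and (5), $\partial\mathcal V(-)=0$. By Lemma 3.2(3), this says that $\partial(\mathbf 1[-]^\infty)=0$. By Lemma 2.1, $\partial\mathbf 1[-]=0$. This proves Theorem B, and with it Theorem A. ∎
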